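\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf A sharp no-go theorem for quantum time crystals: can long-range forces or thermal isolation keep a system moving?}

\vspace*{0.5\baselineskip}

In a Comment \cite{Comment} on Wilczek's proposal of quantum time crystals \cite{Wilczek}, Bruno examined $N$ discernible, mutually attracting particles on a ring threaded by a flux $\alpha$,
\begin{equation}
H=\sum_j\frac{(p_j-\alpha)^2}{2}-\frac{\lambda}{N-1}\sum_{i<j}\delta(\phi_i-\phi_j).
\label{ring}
\end{equation}
Working in mean field theory at $\alpha=\frac12$, he found a static state below Wilczek's rotating soliton. He also objected that a moving lump would have energy to give away. He later excluded rigid equilibrium rotation for general interactions on a ring \cite{Bruno}.

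Watanabe and Oshikawa \cite{WO} gave the criterion now in use. For intensive order parameters $A$ and $B$, a time crystal requires that
\[
C(t)=\Tr[\rho\,\ee^{\ii Ht}A\,\ee^{-\ii Ht}B]
\]
remain time dependent as $N\to\infty$. They excluded this in ground states, also for power-law interactions. For Gibbs states, after a gap was pointed out \cite{KMS}, Watanabe, Oshikawa and Koma \cite{WOK} proved that $C(t)-C(0)\to0$ at fixed $t$. Their proof uses the Lieb--Robinson bound and covers bounded, finite-range lattice models. Other no-go theorems assume decaying spatial correlations \cite{Huang} or concern KMS states of an infinite $C^*$-dynamical system \cite{Moriya}; see Ref.~\cite{Ogami} for open systems. Reference~\cite{WOK} names three remaining possibilities: nonlocal Hamiltonians \cite{KK}, the microcanonical ensemble, and single eigenstates \cite{Syrwid}.

How much room do these leave? I turn Bruno's objection into an inequality valid at every $N$ and every $t$. It excludes time crystals at any temperature, for interactions of any range, on a lattice or in the continuum. For spin systems and for Eq.~(\ref{ring}), it also excludes them in the microcanonical ensemble, with no assumption of clustering or of ensemble equivalence. Its dependence on $N$ is optimal.

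Two classes of systems are treated, with $\hbar=k_B=1$. For \emph{particles}, $H=\sum_j[\bm p_j-\bm a(\bm x_j)]^2/2m+V$, in any dimension and with any statistics. The potential $V(\bm x_1,\dots,\bm x_N)$ is arbitrary, and may include the contact terms of Eq.~(\ref{ring}), provided the quadratic form of $H$ is closed and bounded below, with discrete spectrum. States have finite energy, and operator relations are read as relations between forms. An order parameter is $A=N^{-1}\sum_jf(\bm x_j)$, with $f$ real, $|f|\le1$ and $\nabla f$ bounded.

For \emph{spins}, there are $N$ sites with $q$ states each, and $H=\sum_Xh_X$, $A=N^{-1}\sum_Ya_Y$. The Hermitian terms act on nonempty sets of sizes $|X|\le k$ and $|Y|\le\ell$, where $k,\ell\le N$. For every site $x$ I require
\[
\sum_{X\ni x}\|h_X\|\le J,\qquad\sum_{Y\ni x}\|a_Y\|\le1 .
\]
No geometry is assumed. In both classes $B$ has the same form as $A$, so $\|B\|\le1$.

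Write $\dot A=\ii[H,A]$ and $D_A=\|[A,[H,A]]\|$. For particles and spins respectively,
\begin{equation}
D_A\le\frac{\sup|\nabla f|^2}{mN},\qquad D_A\le\frac{4(k+\ell)J}{N}.
\label{D}
\end{equation}
Indeed, for particles $[A,[H,A]]=\sum_j|\nabla f(\bm x_j)|^2/mN^2$. For spins, $[a_{Y'},[h_X,a_Y]]$ vanishes unless $Y$ meets $X$ and $Y'$ meets $X\cup Y$, and $\sum_X|X|\,\|h_X\|\le NJ$. The same counting gives $\|\dot A\|\le2J$.

I measure the distance from equilibrium in two ways. At a temperature $T\ge0$ (with finite partition function if $T>0$), let $\Delta F$ be the excess of $F(\rho)=\Tr\rho H-TS(\rho)$ over its minimum $F_0$. At an energy $E$, let $P_E$ project on the levels $E_n\le E$, and set
\begin{gather*}
W(E)=\Tr P_E,\qquad R(E)=\Tr[(E-H)P_E],\\
\Theta(E)=\sup_{E_0\le E'\le E}R(E')/W(E').
\end{gather*}
Here $\Theta$ is a microcanonical temperature: $W\propto\ee^{E/T}$ would give $R/W=T$. A state has \emph{deficit} $\delta\ge0$ at energy $E$ if $\rho\le\ee^{\delta}P_E/W(E)$. The results are as follows.

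(i) For particles or spins, for every state, stationary or not, and for all $t$ and $T$,
\begin{equation}
|\dot C(t)|^2\le12D_A(\Delta F+2T)+4D_AD_B .
\label{can}
\end{equation}
If the state has deficit $\delta$ at energy $E$, then also
\begin{equation}
|\dot C(t)|^2\le12D_A\Theta(E)(\delta+3)+4D_AD_B .
\label{mic}
\end{equation}

(ii) For Eq.~(\ref{ring}), $\Theta(N\epsilon)$ is bounded by a constant depending only on $\epsilon$, $\lambda$ and $\alpha$. For spins, let $\tau$ be the normalized trace, $L=\ln2q$ and $\Gamma=\ln[q^N/W(E)]$. Then
\begin{equation}
\Theta(E)\le4J\sqrt{NL/\Gamma}.
\label{theta}
\end{equation}
In particular, $\Theta\le12J^2\sqrt L/\epsilon$ at $E=\tau(H)-N\epsilon$, for any $\epsilon>0$.

(iii) For spins, every stationary state with deficit $\delta$, at any energy, obeys
\begin{equation}
\sup_t|\dot C(t)|\le90\,J\sqrt{\frac{(k+\ell)(1+\delta)\ln2q}{N}} .
\label{main}
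\end{equation}

By Eqs.~(\ref{D}) and (\ref{can}), an oscillation of fixed amplitude and frequency costs an extensive free energy. A Gibbs state shows no macroscopic motion for $t\ll\sqrt{N}$, and a ground state none for $t\ll N$, the latter as in Ref.~\cite{WO}. For spins the Gibbs bound is uniform in temperature. In fact, every state that is a nonincreasing function of $H$ is a mixture of the states $P_E/W(E)$, and so obeys Eq.~(\ref{main}) with $\delta=0$. At fixed $J$, $q$ and $\ell$, a time crystal in such a state needs terms that couple a finite fraction of \emph{all} the spins at once.

The usual microcanonical ensemble, uniform on a shell $(E-\Delta,E]$, is covered too. Since $\Delta\,W(E-\Delta)\le R(E)\le\Theta W(E)$, a shell of width $\Delta\ge2\Theta$ holds at least half of the levels up to $E$, and has deficit $\ln2$. By (ii), a width independent of $N$ suffices, and then $\dot C=O(N^{-1/2})$. For spins, the upper half of the spectrum is reached by $H\to-H$.

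The proof starts from the twist used in Bloch's theorem on currents \cite{Bohm}. Let
\[
\mathcal E(\sigma)=\Tr\sigma H-\inf_U\Tr(U\sigma U^\dagger H)
\]
be the work that unitary operations can extract from a state $\sigma$, its ergotropy \cite{PW,ABN}. Taylor's formula gives $\ee^{\ii sA}H\ee^{-\ii sA}\le H-s\dot A+s^2D_A/2$ for real $s$. Hence $\mathcal E(\sigma)\ge s\,\Tr\sigma\dot A-s^2D_A/2$. Optimizing over $s$, and noting that $\mathcal E$ is conserved in time, one gets
\begin{equation}
\Big|\frac{\mathrm d}{\mathrm dt}\Tr\sigma A(t)\Big|^2\le2D_A\,\mathcal E(\sigma)
\quad\text{for all }t.
\label{speed}
\end{equation}

This does not yet control $C(t)$, since a stationary state might be a mixture of oscillations with random phases. The idea is to measure $B$ gently enough that learning something about the phase costs little energy and entropy. Let $z$ run over $\pm1,\pm\ii$, and define five Kraus operators,
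\[
K_z=\frac{1+zB}{\sqrt{12}},\qquad K_0=g(B)=\sqrt{\frac{2-B^2}{3}} .
\]
They satisfy $\sum_aK_a^\dagger K_a=\sum_aK_aK_a^\dagger=1$. Write $K_a\rho K_a^\dagger=w_a\sigma_a$ with $\Tr\sigma_a=1$. Then $B\rho=3\sum_z\bar zw_z\sigma_z$ and $\sum_zw_z\le\frac23$. Equation~(\ref{speed}) and the Cauchy--Schwarz inequality give
\begin{equation}
|\dot C(t)|^2\le12D_A\sum_aw_a\mathcal E(\sigma_a).
\label{demon}
\end{equation}

The energy cost follows from the identity
\begin{equation}
GHG=\tfrac12\{G^2,H\}+\tfrac12[G,[H,G]].
\label{ims}
\end{equation}
Taking $G=B$ and $G=K_0$, one finds
\[
\sum_aK_a^\dagger HK_a=H+\tfrac16[B,[H,B]]+\tfrac12[K_0,[H,K_0]].
\]
The Leibniz rule gives $\|[B^n,[H,B^{n'}]]\|\le nn'D_B$. The Taylor coefficients $g_n$ of $g$ are nonpositive for $n\ge1$, so $\sum_nn|g_n|=|g'(1)|=1/\sqrt3$. Thus $\|[K_0,[H,K_0]]\|\le D_B/3$, and
\begin{equation}
\sum_aw_a\Tr\sigma_aH\le\Tr\rho H+D_B/3 .
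\label{cost}
\end{equation}

The entropy is counted as in the thermodynamics of feedback \cite{SU}. A unital channel cannot lower the entropy, and mixing five states adds at most $\ln5<2$ to their mean entropy. Therefore $\sum_aw_aS(\sigma_a)\ge S(\rho)-2$. Also $\mathcal E(\sigma)\le F(\sigma)-F_0$, because unitaries preserve $S$. Inserting these facts and Eq.~(\ref{cost}) into Eq.~(\ref{demon}) proves Eq.~(\ref{can}).

For Eq.~(\ref{mic}), note that $R'=W$ almost everywhere. The definition of $\Theta=\Theta(E)$ then gives $R(E-y\Theta)\le\ee^{-y}\Theta W(E)$ for $y\ge0$. Any state with $\|\sigma\|\le\ee^y/W(E)$ consequently obeys
\[
\Tr[\sigma(E-y\Theta-H)]\le\frac{\ee^yR(E-y\Theta)}{W(E)}\le\Theta .
\]
The same holds for $U\sigma U^\dagger$, so
\begin{equation}
\mathcal E(\sigma)\le\Tr\sigma H-E+(1+y)\Theta .
\label{erg}
\end{equation}
For $\sigma_a$ one may take $y=\delta-\ln w_a$. Averaging over $a$, with Eq.~(\ref{cost}), $\Tr\rho H\le E$ and $-\sum_aw_a\ln w_a<2$, completes the proof of (i).

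I turn to (ii), beginning with the ring. Let $H_j$ collect the terms of Eq.~(\ref{ring}) that involve particle $j$. The one-dimensional Sobolev inequality reads $\delta(\phi_i-\phi_j)\le\eta p_j^2+1+1/\eta$ for any $\eta>0$. It yields a constant $c=c(\lambda,\alpha)$ such that
\[
\pm H_j\le c(1+p_j^2),\qquad H\ge\tfrac14\sum_jp_j^2-cN .
\]
Every eigenstate $|n\rangle$ with $E_n\le N\epsilon$ thus has $N^{-1}\sum_j\langle p_j^2\rangle\le\kappa\equiv4(\epsilon+c)$. Fix a positive integer $Q\ge2\sqrt\kappa$, let $\Pi_j$ project on $|p_j|<Q$, and consider the $2N$ operators $M=N^{-1/2}\ee^{\pm\ii Q\phi_j}\Pi_j$. The two signs have orthogonal ranges, so $\sum MM^\dagger\le1$. On the other hand,
\[
\sum\langle n|M^\dagger M|n\rangle\ge2(1-\kappa/Q^2)\ge\tfrac32 .
\]
Since $M$ commutes with $H-H_j$, in the state $|n\rangle$ one has
\[
\langle M^\dagger HM\rangle=E_n\langle M^\dagger M\rangle+\langle M^\dagger H_jM\rangle-\langle M^\dagger MH_j\rangle .
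\]
Summed over all $M$, the last two terms are at most $w\equiv2c(1+4Q^2)+2c(1+\kappa)$. Now let $E\le N\epsilon$. The operator $\gamma=\sum MP_EM^\dagger$ lies between $0$ and $1$, whence
\[
R(E)\ge\Tr[\gamma(E-H)]\ge\tfrac32R(E)-wW(E).
\]
So $\Theta(N\epsilon)\le2w$, independently of $N$.

For spins I use the small-set expansion argument of Boolean analysis \cite{KKL}. It rests on a hypercontractive inequality, known for qubits \cite{MO}, which I prove in the form needed. Let $u_0=1,u_1,\dots,u_{q^2-1}$ be the clock-and-shift unitaries of one site. Their tensor products are an orthonormal basis for $\tau$, and the \emph{weight} of a product is its number of factors other than $1$. Let the linear map $\mathcal N$ multiply each product of weight $d$ by $(2q)^{-d}$. With $\|Z\|_p^p=\tau(|Z|^p)$, the inequality is
\begin{equation}
\|\mathcal NZ\|_4\le\|Z\|_2 .
\label{hyper}
\end{equation}
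It is trivial with no sites. For the induction step, write $Z=\sum_aZ_a\otimes u_a$, and put $\xi=\|Z_0\|_2$ and $2\zeta=(\sum_{a\ne0}\|Z_a\|_2^2)^{1/2}$. By the induction hypothesis and Cauchy--Schwarz, the $a=0$ part of $\mathcal NZ$ has 4-norm at most $\xi$, and the remainder has 4-norm at most $\zeta$. Terms linear in the remainder have zero trace. H\"older's inequality then gives
\begin{align*}
\|\mathcal NZ\|_4^4&\le\xi^4+6\xi^2\zeta^2+4\xi\zeta^3+\zeta^4\\
&\le(\xi^2+4\zeta^2)^2=\|Z\|_2^4 .
\end{align*}

Apply this to $Z=(E-H)P_E$, with $E>E_0$. Let $\bar d$ be its mean weight, averaged with the squared moduli of its expansion coefficients. The Jensen and H\"older inequalities give
\[
(2q)^{-\bar d}\|Z\|_2^2\le\tau(P_EZ\,\mathcal NZ)\le\|P_E\|_4\|Z\|_2^2 .
\]
As $\|P_E\|_4=\ee^{-\Gamma/4}$, it follows that $\bar d\ge\Gamma/4L$.

For an upper bound on $\bar d$, let $\tau_x$ be the normalized partial trace on site $x$. It equals the average of $Z\mapsto uZu^\dagger$ over the $q^2$ unitaries $u$ of that site. Hence
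\[
\bar d\,\Tr Z^2=\sum_x\Tr(Z-\tau_xZ)^2=\frac1{2q^2}\sum_{x,u}\Tr|[Z,u]|^2 .
\]
In the energy basis, $|[Z,u]_{nn'}|\le|[H,u]_{nn'}|$, and the left side vanishes unless $E_n\le E$ or $E_{n'}\le E$. Since $\|[H,u]\|\le2J$, this gives $\Tr|[Z,u]|^2\le8J^2W$, and so $\bar d\,\Tr Z^2\le4NJ^2W$. Therefore
\[
R^2\le W\,\Tr Z^2\le16NJ^2LW^2/\Gamma .
\]
Lowering $E$ cannot decrease $\Gamma$, so Eq.~(\ref{theta}) follows.

The last claim of (ii) uses a known concentration bound \cite{DMTL}. If $Z$ is Hermitian and traceless, and $\|Z-\tau_xZ\|\le r$ for all $x$, then
\begin{equation}
\tau(\ee^{sZ})\le\ee^{Nr^2s^2/2}.
\label{conc}
\end{equation}
To see this, note that $\tau_x\ee^{s(Z-\tau_xZ)}\le\cosh rs$ by convexity. The Golden--Thompson inequality then gives $\tau(\ee^{sZ})\le\cosh(rs)\,\tau(\ee^{s\tau_xZ})$, and one iterates over the sites. For $Z=H-\tau(H)$ and $r=2J$, Chernoff's bound gives $\Gamma\ge N\epsilon^2/8J^2$. This completes (ii).

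It remains to prove (iii). Near the middle of the spectrum $\Theta$ can be large, but the fluctuations of $B$ are then small, and the two effects compensate. As $\rho$ is stationary, replacing $B$ by $B_0=B-\tau(B)$ does not change $\dot C$. Equation~(\ref{conc}) gives $\tau(\ee^{sB_0})\le\ee^{2s^2/N}$. Averaging over a centered Gaussian $s$ of variance $N/8$ yields $\tau(\ee^{NB_0^2/16})\le\sqrt2$. Since $\rho\le\ee^{\Gamma+\delta}q^{-N}$, Jensen's inequality gives
\[
\Tr\rho B_0^2\le16(\Gamma+\delta+1)/N .
\]
If $\Gamma\le1+\delta$, then $|\dot C|^2\le\|\dot A\|^2\Tr\rho B_0^2\le128J^2(1+\delta)/N$, which implies Eq.~(\ref{main}).

If $\Gamma>1+\delta$, put $b=\sqrt{32\Gamma/N}$, so that $\Tr\rho B_0^2\le b^2$. Define new normalized states by $n_z\sigma_z=(b+zB_0)\rho(b+\bar zB_0)$. Then $4bB_0\rho=\sum_z\bar zn_z\sigma_z$ and $4b^2\le\sum_zn_z\le8b^2$. As before, Eq.~(\ref{speed}) gives
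\[
|\dot C|^2\le D_A\sum_zn_z\mathcal E(\sigma_z).
\]
Here $\rho(H-E)\le0$, so Eq.~(\ref{ims}) gives $\sum_zn_z(\Tr\sigma_zH-E)\le2D_B$. Use Eq.~(\ref{erg}) with $y=\delta+\ln[(b+2)^2/n_z]$. By concavity of the logarithm,
\[
|\dot C|^2\le D_A\Big\{2D_B+8b^2\Theta\Big[1+\delta+2\ln\Big(1+\frac2b\Big)\Big]\Big\}.
\]
Now $b\le\sqrt{32L}$, and Eq.~(\ref{theta}) gives $b\Theta\le4J\sqrt{32L}$. With $\ln(1+2/b)\le2/b$, $D_B\le8J$ and $L>1$, the braces are at most $1800JL(1+\delta)$. Equation~(\ref{D}) now proves (iii).

Single eigenstates can oscillate \cite{Syrwid}, but such states are exponentially rare. (A related statement about work extraction appears in Ref.~\cite{KIS}.) For spins, fix $A$, an eigenbasis, an energy $E$ and a speed $v>0$. Let $\ee^{-\delta}$ be the fraction of the eigenstates up to $E$ in which $|\dot C(t)|\ge v$ for \emph{some} $B$ and \emph{some} $t$. Each of them has $\langle\dot A^2\rangle\ge v^2$, and their uniform mixture is stationary with deficit $\delta$. Moreover, $\dot A/[2(k+\ell)J]$ is an order parameter whose terms act on at most $k+\ell$ sites. Taking it as $B$ in Eq.~(\ref{main}), at $t=0$, gives
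\begin{equation}
\ee^{-\delta}\le\exp(1-c'Nv^4/J^4),
\end{equation}
where $c'>0$ depends only on $q$, $k$ and $\ell$. For the ring, fix $B$ and $t$ as well, and sort the eigenstates up to $N\epsilon$ with $|\dot C(t)|\ge v$ by the quadrant of $\dot C(t)$. The uniform mixture of each class has $|\dot C(t)|\ge v/\sqrt2$. By Eq.~(\ref{mic}) and (ii), their fraction is $O(\ee^{-c''Nv^2})$, with $c''>0$ independent of $N$.

The powers of $N$ in Eqs.~(\ref{can}) and (\ref{main}) cannot be improved. Take an even number of spins $\frac12$, with $H=-(S_x^2+S_y^2)/N$ and $A=B=S_x/N$. Up to an additive constant in $H$, this has $k=2$ and $J=1$. In a state of total spin $S$ with $S_z=\mu$,
\[
C(t)=\sum_\pm\frac{S(S+1)-\mu(\mu\pm1)}{4N^2}\,\ee^{-\ii(1\pm2\mu)t/N}.
\]
For $S=N/2$ and $0\le\mu\le N/4$, the excess energy is $\Delta F=\mu^2/N$. Then $\sup_t|\dot C|$ is of order $1/N+\sqrt{\Delta F/N}$, which matches Eq.~(\ref{can}) at $T=0$.

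In the Gibbs state with fixed $0<T\le\frac14$, the probability that $S\le N/4$ is at most $2^N\ee^{(4-3N)/16T}$, which tends to zero. For larger $S$, the variable $\mu/\sqrt N$ becomes Gaussian with variance $T/2$. Hence $\liminf C(0)\ge\frac1{32}$ and
\[
C(s\sqrt N)-\ee^{-Ts^2}C(0)\to0 ,
\]
so $|\dot C|$ reaches the order $\sqrt{T/N}$.

The exception for $k$ of order $N$ is also real, as Kozin and Kyriienko showed \cite{KK}. A simple instance is $H=-\sum_j\sigma^x_j\sigma^x_{j+1}-\prod_j\sigma^z_j$, with $J=3$. Its ground state has $C(t)=\ee^{-2\ii t}$ for $A=B=N^{-1}\sum_j\sigma^x_j$.

Finally, the twist behind Eq.~(\ref{speed}) shows how to take the energy out of Wilczek's mean-field soliton, at any flux. That soliton has a normalized density $n$, a current $-\alpha n$, and an energy $\alpha^2/2$ per particle above the zero-flux ground state. Multiply it by $\ee^{\ii\alpha f}$, with Leggett's choice \cite{Leggett} $f'=1-\nu/(2\pi n)$ and $\nu=4\pi^2/\!\int n^{-1}\mathrm d\phi$. This lowers the energy by $\alpha^2(1-\nu)/2$, and $\nu$ is exponentially small at strong coupling. The flux-induced shift of the mean-field ground-state energy therefore obeys $0\le\Delta\epsilon\le\nu\alpha^2/2$, where the lower bound is the diamagnetic inequality (see also Ref.~\cite{DELL}). The negative sign of the asymptotic shift in Ref.~\cite{Comment} thus cannot be right, although its conclusion stands.

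The bounds above concern evolution under the same Hamiltonian that defines the ensemble, and the numerical constants are not optimized. In the continuum, I have bounded $\Theta$ only for the discernible particles of Eq.~(\ref{ring}). The bounds allow rare oscillating eigenstates, and motion that slows down as the system grows, such as the ground-state revivals with period proportional to $N$ found in Ref.~\cite{Massaro}. In the systems treated here, neither few-body forces of long range nor thermal isolation can sustain macroscopic motion at equilibrium in the thermodynamic limit.

\end{document}
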